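\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vspan}{span}

\begin{document}

\title[Local complete intersections and signed patterns]{Local complete intersection Schubert varieties and signed pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schubert varieties in the symplectic flag variety are local complete intersections (lci). In particular, a signed permutation is lci in type $C$ if and only if all of its signed patterns with at most six letters are lci. We also show that the lci property is characterized by pattern avoidance in type $B$, and that it has no such characterization in type $D$. This solves a problem of \'Ulfarsson and Woo in type $C$, and decides for each classical series whether a pattern avoidance criterion exists.
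\end{abstract}
\maketitle

\section{Introduction}

A variety is a local complete intersection (lci) if each of its local rings is the quotient of a regular local ring by a regular sequence. Smooth varieties are lci, and lci varieties are Gorenstein.

For Schubert varieties of type $A$, all three conditions have combinatorial descriptions. Lakshmibai and Sandhya showed that $X(w)$ is smooth exactly when the permutation $w$ avoids $3412$ and $4231$ \cite{LS90}. Woo and Yong described the Gorenstein Schubert varieties, for which ordinary pattern avoidance does not suffice \cite{WY06}. \'Ulfarsson and Woo proved that $X(w)$ is lci exactly when $w$ avoids
\begin{equation}\label{E:six}
53241,\quad 52341,\quad 52431,\quad 35142,\quad 42513,\quad 351624
\end{equation}
\cite{UW13}. The smoothness criterion was extended to the classical types by Billey \cite{Bi98}, and to all finite types by Billey and Postnikov \cite{BP05}, using patterns in root subsystems.

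\'Ulfarsson and Woo pose the problem of extending their theorem to the other semisimple groups. As far as we know, this has not been done for the full flag varieties of any other series. The minuscule case was studied by Darayon \cite{Da}. Xu and Zhang study when a symplectic Schubert variety is a local complete intersection inside the corresponding Schubert variety of type $A$, which gives lci examples when the latter is smooth \cite{XZ22}.

In this paper we solve the problem in type $C$. We single out a class of signed permutations, called admissible, and attach a permutation $\pi(w)\in S_{2n}$ to each admissible $w$. Up to inversion, the lci elements are the admissible elements for which $\pi(w)$ avoids the patterns \eqref{E:six}. It follows that the lci elements of type $C$ are characterized by finitely many signed patterns. We also show that a characterization by signed patterns exists in type $B$, although we do not determine the patterns. In type $D$, on the other hand, an lci element can contain a pattern which is not lci.

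The proof has two parts. First we show that in types $B$ and $C$ the lci property passes to signed patterns. For this we combine the description of patterns by torus fixed points, due to Billey and Braden \cite{BB03}, with an observation about conormal bundles. A short list of small patterns then rules out the elements which are not admissible. An argument of the same form, inheritance under flattening followed by a finite check, is used for inversion arrangements by Slofstra \cite{Sl15}. Second, we show that an admissible Schubert variety is cut out by a regular sequence in a Schubert variety of type $A$. The equations are the isotropy equations, as in \cite{XZ22}, but we have to allow the type $A$ variety to be larger than the usual one.

\subsection{Organization}
Section \ref{S:background} fixes notation, and Section \ref{S:main} contains the statements and examples. Inheritance under patterns is treated in Section \ref{S:flat}, along with its failure in type $D$. Section \ref{S:obstructions} deals with elements which are not admissible. Section \ref{S:reduction} gives the reduction to type $A$ and completes the proofs. Section \ref{S:further} lists what remains open.

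\section{Background and notation}\label{S:background}

\subsection{Schubert varieties and flattening}
We work over $\C$. Let $G$ be a connected reductive group, with Borel subgroup $B$, maximal torus $T$, root system $R$, and Weyl group $W$. We write $t_\beta$ for the reflection in a root $\beta$, $\ell$ for length, and $\leq$ for Bruhat order. The Schubert variety $X(w)=\overline{BwB/B}$ is normal and Cohen--Macaulay \cite{BK05}. We say that $w$ is \emph{lci} if $X(w)$ is.

We use the following standard facts (see \cite[Section 2.3]{BH98}). If $f_1,\ldots,f_r$ is a regular sequence in the maximal ideal of a local ring $A$, then $A$ is a complete intersection if and only if $A/(f_1,\ldots,f_r)$ is. The source of a smooth surjective morphism is lci if and only if the target is. The lci locus of a variety is open.

Since the non-lci locus of $X(w)$ is closed and $B$-stable, $X(w)$ is lci if and only if it is lci at the base point $eB$. Since inversion identifies $\overline{BwB}$ with $\overline{Bw^{-1}B}$, an element $w$ is lci if and only if $w^{-1}$ is.

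Let $I(w)=\{\alpha\in R^+: w^{-1}\alpha\in R^-\}$. If $U$ is a subspace spanned by roots, let $W_U$ be the Weyl group of $R\cap U$. The \emph{flattening} $\fl_U(w)\in W_U$ is defined by $I(\fl_U(w))=I(w)\cap U$. The flattenings of $w$ are its \emph{root system patterns} \cite{BP05}. A pattern of a pattern of $w$ is again a pattern of $w$.

Let $S\subset T$ be the identity component of the common kernel of the roots in $U$, and let $L$ be its centralizer, a reductive group with root system $R\cap U$.

\begin{thm}[\cite{BB03}]\label{T:BB}
The connected component of $(G/B)^S$ containing $wB$ is $L$-equivariantly isomorphic to $L/(B\cap L)$. Its $T$-fixed points are the points $vB$ with $v\in W_Uw$, and the isomorphism sends $vB$ to the point indexed by $\fl_U(v)$.
\end{thm}

\subsection{Words and flags}
Let $V=\C^{2n}$ have basis $e_c$, for $c\in[\pm n]=\{-n,\ldots,-1,1,\ldots,n\}$, and put $E_t=\vspan\{e_c:c\leq t\}$. Let $\Fl$ be the variety of flags $F_1\subset\cdots\subset F_n\subset V$ with $\dim F_q=q$.

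A \emph{word} is a sequence $y=(y_1,\ldots,y_n)$ of distinct elements of $[\pm n]$. It determines the point $p_y\in\Fl$ with $F_q=\vspan\{e_{y_1},\ldots,e_{y_q}\}$. Set
\begin{equation*}
k_y(q,t)=|\{i\leq q: y_i\leq t\}|,
\end{equation*}
and write $y'\leq y$ if $k_{y'}(q,t)\geq k_y(q,t)$ for all $q,t$. The type $A$ Schubert variety of $y$ is
\begin{equation*}
Y(y)=\{F\in\Fl:\dim (F_q\cap E_t)\geq k_y(q,t)\text{ for all }q,t\}.
\end{equation*}
It contains $p_{y'}$ if and only if $y'\leq y$. Near $p_y$, the variety $\Fl$ has coordinates $z_{ic}$, in which $F_q$ is spanned by $f_1,\ldots,f_q$, where
\begin{equation}\label{E:chart}
f_i=e_{y_i}+\sum_{c\notin\{y_1,\ldots,y_i\}}z_{ic}\,e_c .
\end{equation}
The dimension of $Y(y)$ is the number of these coordinates with $c<y_i$.

The \emph{completion} of $y$ is obtained by appending the unused elements of $[\pm n]$ in decreasing order. We regard it as an element of $S_{2n}$. It indexes the preimage of $Y(y)$ in the full flag variety of $V$, so the theorem of \'Ulfarsson and Woo takes the following form.

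\begin{thm}[{\cite[Theorem 1.1]{UW13}}]\label{T:UW}
The variety $Y(y)$ is lci if and only if the completion of $y$ avoids the patterns \eqref{E:six}.
\end{thm}

\subsection{Signed permutations}
The Weyl group of types $B_n$ and $C_n$ consists of the permutations $w$ of $[\pm n]$ with $w(-c)=-w(c)$. We identify $w$ with the word
\begin{equation*}
x=(x_1,\ldots,x_n)=(w(-n),\ldots,w(-1)).
\end{equation*}
Thus the identity is $(-n,\ldots,-1)$, and the longest element is $(n,\ldots,1)$. The \emph{letter} of an entry is its absolute value. A word is a signed permutation exactly when its letters are distinct. On signed permutations, the order $\leq$ defined above is Bruhat order, and
\begin{equation}\label{E:length}
\ell(x)=\inv(x)+|\{i\leq k: x_i+x_k>0\}|=\inv(x)+\sum_{x_i>0}x_i,
\end{equation}
where $\inv(x)$ counts the pairs $i<k$ with $x_i>x_k$ \cite[Section 8.1]{BB05}.

Let $\omega$ be the symplectic form with $\omega(e_c,e_{-c})=1$ for $c>0$, and $\omega(e_c,e_{c'})=0$ for $c'\neq -c$. The flag variety of type $C_n$ is the set of $F\in\Fl$ with $F_n$ isotropic. The positive coroots are $\eps_b\pm\eps_a$, for $0<a<b$, and $\eps_a$. Multiplication on the left by the corresponding reflections acts on the entries of a word as follows. The coroot $\eps_b-\eps_a$ exchanges $\pm a$ with $\pm b$, the coroot $\eps_b+\eps_a$ exchanges $\pm a$ with $\mp b$, and $\eps_a$ exchanges $a$ with $-a$.

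Given a set $A$ of letters, take the entries of $x$ with letters in $A$, and relabel these letters by $1,\ldots,|A|$, preserving their order and signs. The result is a \emph{signed pattern} of $x$. It is equal to $\fl_U(x)$ for $U=\vspan\{\eps_a:a\in A\}$. The signed patterns of $x^{-1}$ are the inverses of those of $x$.

\section{Main results}\label{S:main}

\begin{defn}\label{D:admissible}
A negative entry of a signed permutation $x$ is \emph{deep} if its letter exceeds every positive entry. We call $x$ \emph{admissible} if either
\begin{enumerate}
\item[(i)] all negative entries are deep, or
\item[(ii)] exactly one negative entry $-d$ is not deep, and the entries $1,\ldots,d-1$ all occur before it.
\end{enumerate}
In case (i), let $\pi(x)$ be the completion of $x$. In case (ii), replace $-d$ by $-1$, and let $\pi(x)$ be the completion of the resulting word.
\end{defn}

\begin{thm}\label{T:main}
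Let $x$ be an element of the Weyl group of type $C_n$.
\begin{enumerate}
\item[(a)] If neither $x$ nor $x^{-1}$ is admissible, then $X(x)$ is not lci.
\item[(b)] If $x$ is admissible, then $X(x)$ is lci if and only if $\pi(x)$ avoids the patterns \eqref{E:six}.
\end{enumerate}
\end{thm}

Since the lci property is invariant under inversion, Theorem \ref{T:main} covers every element. It leads to a finite pattern criterion.

\begin{thm}\label{T:finite}
In type $C$, a signed permutation is lci if and only if all of its signed patterns with at most six letters are lci.
\end{thm}

The number six cannot be lowered, because the permutation $351624$ can be regarded as an element of the parabolic subgroup of type $A_5$ in $C_6$. For the remaining classical series we prove:

\begin{thm}\label{T:patterns}
\leavevmode
\begin{enumerate}
\item[(a)] In types $B$ and $C$, every signed pattern of an lci element is lci. Hence, in each of these series, the lci elements are characterized by signed pattern avoidance.
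\item[(b)] There is an lci element of type $D_5$ with a pattern of type $D_4$ which is not lci. Hence the lci elements of type $D$ are not characterized by avoidance of any set of root system patterns.
\end{enumerate}
\end{thm}

\begin{example}
The element $x=(1,-2,3)$ is admissible, and $\pi(x)=(1,-1,3,2,-2,-3)$ is the permutation $436521$. Thus $x$ is lci. As a permutation of $[\pm3]$, however, $x$ is $426153$, which contains $42513$. So $\pi(x)$ cannot be replaced by the usual image of $x$ in $S_{2n}$.

The element $(3,1,-2)$ is also admissible. Here $\pi(x)=643521$ contains $53241$, so this element is not lci.
\end{example}

\begin{example}
Theorem \ref{T:patterns}(a) does not extend to all root system patterns in type $C$. Let $x=(2,1,-3,5,4)$. Then $\pi(x)=(2,1,-1,5,4,3,-2,-3,-4,-5)$ avoids $3412$ and $4231$. Each pattern in \eqref{E:six} contains one of these two, so $x$ is lci. As a permutation of $[\pm5]$, the element $x$ has the subsequence $2,-3,5,-4,-1$. Its letters are distinct, so it is a root system pattern of type $A_4$. This pattern is $42513$, which is not lci.
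\end{example}

\section{Fixed points and flattening}\label{S:flat}

The next lemma rests on the idea of taking the fixed part of an equivariant conormal bundle, which is familiar from virtual localization \cite{GP99}.

\begin{lemma}\label{L:fixed}
Let a torus $S$ act on a smooth variety $M$, let $X\subset M$ be an $S$-stable closed lci subvariety, and let $N$ be a connected component of $M^S$. Suppose that $X_0=(X\cap N)_{\mathrm{red}}$ is irreducible and contains a smooth point of $X$. Then $X_0$ is lci.
\end{lemma}
\begin{proof}
Recall that $N$ is smooth, with $T_pN=(T_pM)^S$. Let $\mathcal I$ be the ideal sheaf of $X$. Since $X$ is lci, $\mathcal I/\mathcal I^2$ is an equivariant vector bundle on $X$. Its restriction to $X_0$ is a direct sum of weight subbundles. As $X_0$ is connected, the subbundle of weight zero has constant rank $r$.

Let $p\in X_0$. On an $S$-stable affine neighbourhood of $p$ in $M$ \cite{Su74}, choose weight vectors in $\mathcal I$ which lift a basis of the fibre of $\mathcal I/\mathcal I^2$ at $p$. By Nakayama's lemma they generate $\mathcal I$ near $p$. Those of nonzero weight vanish on $N$. Hence the scheme $X\cap N$ is everywhere locally defined in $N$ by $r$ equations.

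If $p$ is a smooth point of $X$, the chosen generators have independent differentials at $p$. The $r$ differentials of weight zero remain independent on $(T_pM)^S$. So $X\cap N$ is smooth of codimension $r$ in $N$ at this point. Being irreducible, it has codimension $r$ everywhere, and is therefore an lci scheme. It is Cohen--Macaulay and generically reduced, so it is reduced and equal to $X_0$.
\end{proof}

\begin{prop}\label{P:flatten}
Suppose that $w$ is lci, and that $\fl_U(v)\leq\fl_U(w)$ for every $v\in W_Uw$ with $v\leq w$. Then $\fl_U(w)$ is lci.
\end{prop}
\begin{proof}
Let $N\cong L/(B\cap L)$ be the component in Theorem \ref{T:BB}. The set $X(w)\cap N$ is closed and $(B\cap L)$-stable. It is therefore the union of the Schubert varieties $X(\fl_U(v))$ with $v\in W_Uw$ and $v\leq w$. By hypothesis, this union is $X(\fl_U(w))$. It contains the smooth point $wB$ of $X(w)$, so Lemma \ref{L:fixed} applies.
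\end{proof}

We will recognize some singularities as non-lci by the following test.

\begin{lemma}\label{L:minors}
Let $(A,\mathfrak m)$ be the local ring of a variety at a closed point. Let $Z$ be a $2\times3$ matrix over $\mathfrak m$ whose $2\times2$ minors are zero. Suppose that the three minors of the matrix of linear parts of $Z$ are linearly independent in $\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)$. Then $A$ is not a complete intersection.
\end{lemma}
\begin{proof}
Write $A=Q/I$, where $(Q,\mathfrak n)$ is regular and $I\subset\mathfrak n^2$, and lift $Z$ to $Q$. The three minors of the lift lie in $I$. They are independent modulo $\mathfrak n^3\supset\mathfrak nI$, so they are part of a minimal generating set of $I$. If $A$ were a complete intersection, they would form a regular sequence. But the maximal minors of a $2\times3$ matrix over $\mathfrak n$ generate an ideal of height at most two \cite{EN62}.
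\end{proof}

\begin{proof}[Proof of Theorem \ref{T:patterns}]
For (a), let $U=\vspan\{\eps_a:a\in A\}$. An element $v\in W_Ux$ agrees with $x$ at every position whose letter is not in $A$. These positions contribute equally to $k_v$ and $k_x$. So $v\leq x$ implies $\fl_U(v)\leq\fl_U(x)$, and Proposition \ref{P:flatten} applies.

For (b), give $V$ the symmetric form with $(e_c,e_{c'})=\delta_{c,-c'}$. The Weyl group of type $D_n$ consists of the signed permutations with an even number of positive entries. Its length function is $\inv(x)+|\{i<k:x_i+x_k>0\}|$. For $n=4,5$, let $Z_n$ be the subset of the flag variety of $SO(V)$ defined by $F_2\subset E_{n-2}$. It is closed and $B$-stable, so its components are Schubert varieties, and they all contain the base point.

The set $Z_n$ is the preimage of a subset of the Grassmannian of isotropic planes, which has dimension $4n-7$. In the standard chart at the base point, this subset consists of the planes spanned by $e_{-n}+u_1$ and $e_{-n+1}+u_2$, where $(u_1,u_2)$ belongs to
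\begin{equation*}
N_n=\{u_1,u_2\in\C^{2n-4}:(u_1,u_1)=(u_1,u_2)=(u_2,u_2)=0\}.
\end{equation*}

The isotropic planes in $\C^6$ form an irreducible variety of dimension $5$. So $N_5\subset\C^{12}$ is irreducible of dimension $9$. The three equations have independent differentials wherever $u_1,u_2$ are independent, so they define a reduced complete intersection. Thus $Z_5$ is an lci Schubert variety of codimension $13-9=4$. It contains the point indexed by $w=(3,2,5,4,-1)$, and $\ell(w)=16=20-4$. Hence $Z_5=X(w)$, and $w$ is lci.

The isotropic planes in $\C^4=\C^2\otimes\C^2$ have the form $a\otimes\C^2$ or $\C^2\otimes a$. So $N_4$ has two components, each isomorphic to the variety of $2\times4$ matrices of rank at most one. This variety has dimension $5$, and is not lci by Lemma \ref{L:minors}. Thus $Z_4$ has two components of codimension $9-5=4$, and neither is lci. It contains the point indexed by $w'=(2,1,4,3)$, and $\ell(w')=8=12-4$. Hence $X(w')$ is one of the components.

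Finally, $w'=\fl_U(w)$ for $U=\vspan\{\eps_2,\ldots,\eps_5\}$. Any set of patterns which excludes $w'$ therefore excludes $w$ as well.
\end{proof}

\section{Elements which are not admissible}\label{S:obstructions}

From now on we work in type $C$. We first show that certain signed permutations with three or four letters are not lci. For some of them we use the following standard consequence of the Gorenstein property, which is the basis of \cite{WY06}.

\begin{lemma}\label{L:gorenstein}
If $w$ is lci, then there is $\mu\in\Z^n$ such that $\langle\mu,\beta^\vee\rangle=1$ for every positive root $\beta$ with $\ell(t_\beta w)=\ell(w)-1$.
\end{lemma}
\begin{proof}
Let $\partial$ be the sum of the Schubert divisors of $X(w)$. The canonical sheaf of $X(w)$ is the tensor product of $\mathcal O(-\partial)$ with a line bundle \cite{Ra87}. Since $X(w)$ is Gorenstein, $\partial$ is Cartier.

Every line bundle on $X(w)$ is the restriction of the line bundle on $G/B$ attached to a weight $\lambda\in\Z^n$ \cite{Ma88}. By Chevalley's formula \cite{Ch94}, its divisor class is $\sum\langle\lambda,\gamma^\vee\rangle[X(wt_\gamma)]$, summed over the positive roots $\gamma$ with $\ell(wt_\gamma)=\ell(w)-1$. The complement of $\partial$ is an affine space, so the Schubert divisors form a basis of the class group. Hence there is $\lambda$ with $\langle\lambda,\gamma^\vee\rangle=1$ for all such $\gamma$. Now put $\beta=-w\gamma$ and $\mu=-w\lambda$.
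\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{lcll}
$x$ & $\ell(x)$ & Coroots $\beta^\vee$ with $\ell(t_\beta x)=\ell(x)-1$ & $\mu$\\ \hline
$(3,-1,-2)$ & 6 & $\eps_2-\eps_1,\ \eps_3-\eps_2,\ \eps_3+\eps_1$ & $(-\frac12,\frac12,\frac32)$\\
$(-1,2,-3)$ & 4 & $\eps_2,\ \eps_2-\eps_1,\ \eps_3-\eps_1,\ \eps_3+\eps_2$ & $(0,1,1)$\\
$(-2,1,-4,3)$ & 6 & $\eps_1,\ \eps_3,\ \eps_3-\eps_2,\ \eps_4-\eps_2,\ \eps_4+\eps_1$ & $(1,0,1,1)$\\
$(1,-2,-3,4)$ & 8 & $\eps_1,\ \eps_2+\eps_1,\ \eps_3-\eps_2,\ \eps_4-\eps_3,\ \eps_4$ & $(1,0,1,2)$\\
$(1,-2,4,-3)$ & 9 & $\eps_1,\ \eps_2+\eps_1,\ \eps_3-\eps_2,\ \eps_4-\eps_3,\ \eps_4+\eps_3$ & $(1,0,1,2)$\\
$(2,-1,-3,4)$ & 9 & $\eps_2-\eps_1,\ \eps_2+\eps_1,\ \eps_3-\eps_1,\ \eps_4-\eps_3,\ \eps_4$ & $(0,1,1,2)$\\
$(2,-1,4,-3)$ & 10 & $\eps_2-\eps_1,\ \eps_2+\eps_1,\ \eps_3-\eps_1,\ \eps_4-\eps_3,\ \eps_4+\eps_3$ & $(0,1,1,2)$
\end{tabular}
\medskip
\caption{Signed permutations which fail the test of Lemma \ref{L:gorenstein}.}
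\label{TBL:gor}
\end{table}

\begin{lemma}\label{L:table}
None of the elements in Table \ref{TBL:gor} is lci.
\end{lemma}
\begin{proof}
By \eqref{E:length}, each listed reflection lowers the length by one. In a row with $n$ letters, the first $n$ equations $\langle\mu,\beta^\vee\rangle=1$ have the unique solution shown in the last column. In the first row, this solution is not integral. In every other row, it fails the remaining equation.
\end{proof}

\begin{lemma}\label{L:second}
The elements $(3,-2,1)$ and $(3,-2,-1)$ are not lci. Neither is any element $(a,-3,x_3,x_4)$ of $C_4$ with $a>0$ and $4\in\{x_3,x_4\}$.
\end{lemma}
\begin{proof}
Let $x$ be one of these elements. Since $x_2=-n+1$, we have $F_2\cap E_{-n+1}\neq0$ on $X(x)$. So in the coordinates \eqref{E:chart} at the identity, the matrix $(z_{ic})$, with $i=1,2$ and $c>-n+1$, has rank at most one on $X(x)$. Let $Z$ be the submatrix with columns $c=-1,2,3$ if $n=3$, and with columns $c=-2,-1,1$ if $n=4$.

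Consider the following four reflections:
\begin{align*}
n=3:&\quad(-1,-2,-3),\ (-3,-1,-2),\ (-3,2,-1),\ (3,-2,-1);\\
n=4:&\quad(-2,-3,-4,-1),\ (-4,-2,-3,-1),\ (-4,-1,-2,-3),\ (1,-3,-2,4).
\end{align*}
Comparing the functions $k$ shows that the first three lie below the fourth in Bruhat order, and that the fourth lies below $x$. So $X(x)$ contains the four $T$-stable curves joining the identity to these reflections.

On the flag variety, the differential of $z_{ic}$ is nonzero along the curve of the reflection which exchanges $-n-1+i$ and $c$. It vanishes along the other $T$-stable curves through the identity. On the span of the tangent lines to our four curves, the linear part of $Z$ is therefore
\begin{equation*}
\begin{pmatrix}s_1&0&s_4\\ s_2&s_3&0\end{pmatrix}
\end{equation*}
for suitable coordinates $s_1,\ldots,s_4$. Its minors $s_1s_3$, $-s_2s_4$, $-s_3s_4$ are linearly independent, so Lemma \ref{L:minors} applies.
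\end{proof}

Call a negative entry \emph{initial} if no positive entry precedes it. The negative entries of the word of $w$ correspond to the equations $w(p)=d$ with $p,d>0$. Such an entry is initial if $w(p')>0$ for all $p'>p$, and deep if $w^{-1}(d')>0$ for all $d'>d$. Thus inversion interchanges initial entries and deep entries.

\begin{prop}\label{P:admissible}
If neither $x$ nor $x^{-1}$ is admissible, then $x$ has a signed pattern with at most four letters which is not lci.
\end{prop}
\begin{proof}
Assume that all signed patterns of $x$ with at most four letters are lci. The same then holds for $x^{-1}$. We show that one of the two is admissible.

\emph{Step 1.} Suppose that $-d$ is initial but not deep, and that $-d'$ is deep but not initial. Then $-d$ precedes all positive entries, and some positive entry $a$ precedes $-d'$. If we can choose $a>d$, we obtain the pattern $(-1,2,-3)$. Otherwise $a<d$, and a positive entry larger than $d$ follows $-d'$, which gives $(-2,1,-4,3)$. Both are excluded by Lemma \ref{L:table}.

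So either all initial entries are deep, or all deep entries are initial. After inverting if necessary, we may assume the former. Every negative entry which is not deep is then preceded by a positive entry.

\emph{Step 2.} Suppose that $-d$ is not deep, and is followed by an entry with a smaller letter. If a positive entry larger than $d$ precedes $-d$, we obtain $(3,-2,\pm1)$. Otherwise a positive entry smaller than $d$ precedes $-d$, and one larger than $d$ follows it. This gives a pattern $(a,-3,x_3,x_4)$ with $a>0$ and $4\in\{x_3,x_4\}$. Both are excluded by Lemma \ref{L:second}. So all entries with letters smaller than $d$ precede $-d$.

\emph{Step 3.} Suppose that $-d$ and $-d'$ are not deep, with $d<d'$. By Step 2, $-d$ comes first. If a positive entry larger than $d'$ precedes $-d$, we obtain $(3,-1,-2)$. Otherwise a positive entry smaller than $d'$ precedes $-d$, and one larger than $d'$ follows $-d$. This gives one of the last four elements of Table \ref{TBL:gor}. Both possibilities are excluded by Lemma \ref{L:table}.

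Thus at most one negative entry $-d$ is not deep. If there is one, then the letters $1,\ldots,d-1$ all occur with positive sign, and they precede $-d$ by Step 2.
\end{proof}

\section{Reduction to type $A$}\label{S:reduction}

The following proposition applies to every admissible element, with $m$ equal to the largest positive entry, or $m=0$ if there is none. Other values of $m$ will be useful when we pass to patterns.

\begin{prop}\label{P:reduction}
Let $x$ be a signed permutation, let $0\leq m\leq n$, and suppose that all letters larger than $m$ occur with negative sign. Suppose also that either
\begin{enumerate}
\item[(i)] the letters $1,\ldots,m$ all occur with positive sign, or
\item[(ii)] exactly one letter $d\leq m$ occurs with negative sign, and the entries $1,\ldots,d-1$ precede $-d$.
\end{enumerate}
Let $y=x$ in case (i), and let $y$ be obtained by replacing $-d$ with $-1$ in case (ii). Then $X(x)$ is locally defined in $Y(y)$ by a regular sequence of length $\binom m2$. In particular, $X(x)$ is lci if and only if $Y(y)$ is lci.
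\end{prop}
\begin{proof}
In case (ii), let $j$ be the position of $-d$. In case (i), put $d=1$ and ignore all references to $j$.

The word $y$ contains every value less than $-m$, and no value greater than $m$. So on $Y(y)$ we have
\begin{equation*}
E_{-m-1}\subset F_n\subset E_m=E_{-m-1}^{\perp}.
\end{equation*}
Hence $F_n/E_{-m-1}$ is a vector bundle of rank $m$ on $Y(y)$, and $\omega$ gives a section of $\bigwedge^2(F_n/E_{-m-1})^*$. Let $X'\subset Y(y)$ be the zero scheme of this section. It is locally defined by $\binom m2$ equations, and its points are the isotropic flags in $Y(y)$. We determine its support, its codimension, and one of its tangent spaces.

\emph{Step 1: the support of $X'$ is $X(x)$.} The support is closed and stable under the Borel subgroup of $Sp(V)$. So it is the union of the varieties $X(v)$, over all signed permutations $v\leq y$. Since $x\leq y$, it suffices to show that each such $v$ satisfies $v\leq x$.

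There is nothing to prove if $d=1$. Otherwise, let $\delta_q=k_x(q,-m-1)$. Then
\begin{equation}\label{E:tight}
k_x(q,t)=k_y(q,t)\quad\text{unless }q\geq j\text{ and }-d\leq t\leq-2,
\end{equation}
and in the exceptional range $k_x(q,t)=\delta_q+1$. Let $q\geq j$. The first $q$ entries of $y$ include $-1,1,\ldots,d-1$, so
\begin{equation*}
k_v(q,d-1)\geq k_y(q,d-1)=\delta_q+d.
\end{equation*}
Since $v$ is a signed permutation, it has only $d-1$ entries $c$ with $|c|\leq d-1$. Therefore $k_v(q,t)\geq k_v(q,-d)\geq\delta_q+1$ for all $t\geq-d$. This proves that $v\leq x$.

\emph{Step 2: $X'$ has codimension $\binom m2$ in $Y(y)$.} Let $r$ be the number of pairs $i<k$ with $x_i+x_k>0$. These are the pairs of entries with both letters at most $m$, other than the pairs $\{a,-d\}$ with $0<a<d$. So $r=\binom m2-(d-1)$.

The values which do not occur in $x$ are the numbers $-x_k$. Counting coordinates in \eqref{E:chart}, and using \eqref{E:length}, we get
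\begin{equation*}
\dim Y(x)=\inv(x)+|\{(i,k):-x_k<x_i\}|=\ell(x)+r.
\end{equation*}
No entry of $x$ other than $x_j$ lies in $[-d,-1]$. So raising $x_j$ to $-1$ increases the count at position $j$ by $d-1$, and leaves the counts at the other positions unchanged. Hence $\dim Y(y)=\ell(x)+r+d-1=\ell(x)+\binom m2$.

\emph{Step 3: $X'$ is smooth at $p_x$.} Use the coordinates \eqref{E:chart} at $p_x$, and let $\Theta$ be the tangent space of $X'$ at this point. We first show that $z_{ic}$ vanishes on $\Theta$ whenever $c>x_i$.

Suppose that $x_i\leq t<c$ and $k_x(i,t)=k_y(i,t)$. On $Y(y)$, the map $F_i\to V/E_t$ then has rank at most $|H|$, where $H=\{h\leq i:x_h>t\}$. Consider the minor formed from the vectors $f_i$ and $f_h$, $h\in H$, and their coefficients on $e_c$ and $e_{x_h}$, $h\in H$. It vanishes on $Y(y)$, and its linear part is $\pm z_{ic}$. By \eqref{E:tight}, we can take $t=x_i$ if $i\neq j$, and $t=-1$ if $i=j$ and $c>0$.

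This leaves the coordinates $z_{j,-a}$ with $0<a<d$. For $i<k$, the function $\omega(f_i,f_k)$ vanishes on $X'$, and has linear part
\begin{equation}\label{E:linear}
\pm z_{i,-x_k}\pm z_{k,-x_i}.
\end{equation}
Take $k=j$, and let $i$ be the position of $a$. We find that $z_{j,-a}=\pm z_{i,d}$ on $\Theta$. Since $d>a$ and $i\neq j$, we already know that $z_{i,d}$ vanishes on $\Theta$.

Thus $\Theta$ lies in the space with coordinates $z_{ic}$, $c<x_i$, which has dimension $\dim Y(x)=\ell(x)+r$. The $r$ forms \eqref{E:linear} with $x_i+x_k>0$ involve disjoint pairs of these coordinates, so they are independent on this space. Hence $\dim\Theta\leq\ell(x)=\dim X'$, and $X'$ is smooth at $p_x$.

We can now finish the proof. Since $Y(y)$ is Cohen--Macaulay, Step 2 shows that the local equations of $X'$ form a regular sequence, and that $X'$ is Cohen--Macaulay. By Steps 1 and 3, $X'$ is irreducible and generically reduced. So it is reduced, and $X'=X(x)$. Finally, $X(x)$ and $Y(y)$ have the same base point, and each is lci if and only if it is lci there. Their local rings at this point differ by a regular sequence, which gives the last assertion.
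\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (a) follows from Proposition \ref{P:admissible} and Theorem \ref{T:patterns}(a). Part (b) follows from Proposition \ref{P:reduction} and Theorem \ref{T:UW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
One direction is Theorem \ref{T:patterns}(a). For the other, suppose that $x$ is not lci. We must find a signed pattern with at most six letters which is not lci. By Proposition \ref{P:admissible} and inversion, we may assume that $x$ is admissible. With the notation of Proposition \ref{P:reduction}, the permutation $\pi(x)$ is
\begin{align*}
&(y_1,\ldots,y_n,\ n,\ldots,m+1,\ -1,-2,\ldots,-m)&&\text{in case (i)},\\
&(y_1,\ldots,y_n,\ n,\ldots,m+1,\ d,\ -2,\ldots,-m)&&\text{in case (ii)}.
\end{align*}
Let $J$ be the final run $-1,\ldots,-m$ in case (i), and $-2,\ldots,-m$ in case (ii). In both cases, the length of $J$ is the number of positive entries of $x$. The values in $J$ lie above the values less than $-m$, and below all other values.

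By Theorem \ref{T:main}(b), some set $O$ of at most six values forms one of the patterns \eqref{E:six} in $\pi(x)$. Choose a set $A$ of letters as follows. For each $c\in O\setminus J$, include the letter $|c|$, except that in case (ii) the value $c=-1$ contributes the letter $d$. Then, if necessary, add letters of positive entries of $x$ until $A$ contains at least $|O\cap J|$ such letters. We have $|A|\leq|O|\leq6$.

Let $x'$ be the signed pattern on $A$. It satisfies the hypotheses of Proposition \ref{P:reduction} with $m'=|A\cap\{1,\ldots,m\}|$. It falls under case (ii) if $x$ does and $d\in A$, and under case (i) otherwise. Let $y'$ be the associated word. The completion of $y'$ has the form displayed above. It contains entries corresponding to the elements of $O\setminus J$, in the same relative order of positions and of values, and its final run has length at least $|O\cap J|$. So it contains the pattern formed by $O$. By Theorem \ref{T:UW} and Proposition \ref{P:reduction}, $x'$ is not lci.
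\end{proof}

\section{Further directions}\label{S:further}

In type $B$, Theorem \ref{T:patterns} shows that a list of forbidden signed patterns exists, but it does not show that the list is finite. The proof of Proposition \ref{P:reduction} does not carry over unchanged, since the analogue of $X'$ need not be reduced. For instance, the isotropic lines in a tangent line to a conic form a double point.

\begin{problem}
Determine the minimal signed patterns which are not lci in type $B$.
\end{problem}

Since $D_5$ is a parabolic subsystem of $E_6$, $E_7$ and $E_8$, flattening fails to preserve the lci property in these types too. A uniform classification must therefore be stated in other terms. A Cartier divisor in an lci variety is lci, which suggests one possibility.

\begin{question}
Let $X(w)$ be an lci Schubert variety in a full flag variety of finite type. Is there always a chain of Schubert varieties $X(w)=X_0\subset X_1\subset\cdots\subset X_k$, with $X_k$ smooth, in which each member is a Cartier divisor in the next?
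\end{question}

\begin{thebibliography}{UW13}

\bibitem[BB03]{BB03}
S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Bil98]{Bi98}
S.~Billey, \emph{Pattern avoidance and rational smoothness of Schubert varieties}, Adv. Math. \textbf{139} (1998), 141--156.

\bibitem[BK05]{BK05}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics, vol.~231, Birkh\"auser, 2005.

\bibitem[BP05]{BP05}
S.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466.

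\bibitem[Che94]{Ch94}
C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math., vol.~56, Part 1, Amer. Math. Soc., 1994, 1--23.

\bibitem[Dar]{Da}
C.~Darayon, Ph.D. thesis, University of Idaho.

\bibitem[EN62]{EN62}
J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[GP99]{GP99}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem[LS90]{LS90}
V.~Lakshmibai and B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in $\mathrm{Sl}(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

\bibitem[Mat88]{Ma88}
O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque \textbf{159--160} (1988).

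\bibitem[Ram87]{Ra87}
A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{65} (1987), 61--90.

\bibitem[Slo15]{Sl15}
W.~Slofstra, \emph{Rationally smooth Schubert varieties and inversion hyperplane arrangements}, Adv. Math. \textbf{285} (2015), 709--736.

\bibitem[Sum74]{Su74}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[UW13]{UW13}
H.~\'Ulfarsson and A.~Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1004--1052; arXiv:1111.6146.

\bibitem[WY06]{WY06}
A.~Woo and A.~Yong, \emph{When is a Schubert variety Gorenstein?}, Adv. Math. \textbf{207} (2006), 205--220.

\bibitem[XZ22]{XZ22}
J.~Xu and G.~Zhang, \emph{Symplectic conditions on Grassmannian, flag, and Schubert varieties}, preprint (2022), arXiv:2204.05589.

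\end{thebibliography}

\end{document}
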